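\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EV}{\mathbb E}
\newcommand{\PF}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}

\numberwithin{equation}{section}
\begin{document}

\title[Differentiability of SRB measures: elementary proofs]{An elementary approach to the smooth dependence of SRB measures for partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Z.~Zhang on the differentiability of SRB measures for partially hyperbolic systems.

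Let $r\geq 3$ and let $(x,y)\mapsto(\ell x,y+\varphi(x))$ be a $C^r$ stably ergodic skew product on $\T^2$. We show that every $C^r$ nearby map has a unique SRB measure, with $C^{r-3}$ density and $C^{r-2}$ dependence on the map. This contains Zhang's first theorem and more than doubles its order of smoothness. The proof rests on one integration by parts and on the lifting property of covering maps. It uses no anisotropic spaces, pseudodifferential operators, quasi-compactness or spectral perturbation theory.

For the second theorem, given $\theta\in(0,1)$, we write down a real analytic mostly contracting diffeomorphism of $\T^3$ at which the SRB measure does not depend on the map in a $\theta$-H\"older way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistics of a dynamical system that does not preserve volume are described by the invariant measures that can be observed from a set of initial conditions of positive volume.

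\begin{defi}
Let $f$ be a $C^1$ self-map of a compact Riemannian manifold. The \emph{basin} of a probability measure $\mu$ is the set of points $z$ such that $\frac1n\sum_{j<n}\delta_{f^j(z)}\to\mu$ weakly. We call $\mu$ an \emph{SRB measure} if its basin has positive Lebesgue measure.
\end{defi}

When the SRB measure is unique, one can ask how it varies with $f$. Ruelle \cite{Ru} proved differentiability for Axiom A attractors, and Dolgopyat \cite{Do2} proved it at certain rapidly mixing partially hyperbolic systems with isometric center. For a class of mostly contracting diffeomorphisms, Dolgopyat \cite{Do1} obtained H\"older dependence and asked whether the dependence is smooth. Zhang \cite{Zh} proved a result in each direction. The dependence is smooth near the stably ergodic circle extensions of $x\mapsto\ell x$, while at a mostly contracting diffeomorphism the H\"older exponent can be arbitrarily small.

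The positive result in \cite{Zh} is proved in three stages. Stable ergodicity is converted, with the help of \cite{Do3}, into Tsujii's transversality condition \cite{Ts1}. That condition gives Lasota--Yorke inequalities on a scale of anisotropic Sobolev spaces, uniformly for all nearby maps. The perturbation theorems of Keller--Liverani \cite{KeLi} and Gou\"ezel--Liverani \cite{GoLi} then control the leading eigenvector.

The later work known to us also goes through quasi-compactness. Castorrini and Liverani \cite{CaLi} treat a large class of partially hyperbolic maps of $\T^2$; see also \cite{TsZh,CaFe}. The simplest such argument that we know, and the closest to this paper, is Tsujii's proof \cite{Ts2} that $C^\infty$ virtually expanding maps have quasi-compact transfer operators on ordinary Sobolev spaces. It uses pseudodifferential calculus and G\r{a}rding's inequality, and it offers a substitute for the second stage. One must still verify its hypothesis and carry out the third stage. For the unperturbed skew products, exponential mixing is due to Dolgopyat \cite{Do3}, and other approaches are found in \cite{Fa,BuEs,ChHu}.

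The purpose of this paper is to prove both theorems of \cite{Zh} directly. For the first, we need only the Poincar\'e and Sobolev inequalities, the contraction principle and Birkhoff's theorem. For the second, we replace the general construction in \cite{Zh} by one formula, and we quote only standard facts on the invariant foliations of partially hyperbolic maps.

\section{Main results}

\begin{defi}
Let $X$ be a compact manifold and let $\cU\subset C^r(X,X)$ be open. A \emph{$C^r$ family in $\cU$} is a collection $\{f_t\}_{t\in(-1,1)}\subset\cU$ such that $(t,z)\mapsto f_t(z)$ is $C^r$.\footnote{The families in \cite{Zh} have $r$ bounded derivatives in $t$ and $r$ in $z$ simultaneously. Theorem \ref{thm diff} does not need this, and the family in Theorem \ref{thm nondiff} has this property for every $r$.} Suppose that each $f\in\cU$ has a unique SRB measure $\mu_f$. We say that $f\mapsto\mu_f$ is \emph{$C^{r'}$ restricted to $\cU$} if $t\mapsto\int\phi\,d\mu_{f_t}$ is $C^{r'}$ for every $C^r$ family in $\cU$ and every $\phi\in C^r(X)$.
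\end{defi}

Let $\T=\R/\Z$. For integers $\ell,r\geq2$, let $\cU^{rot}_{\ell,r}$ consist of the maps
\begin{equation}\label{frot}
f_{rot}(x,y)=(\ell x,\,y+\varphi(x)),\qquad \varphi\in C^r(\T,\R).
\end{equation}
They preserve Lebesgue measure on $\T^2$. Such a map is \emph{$C^r$ stably ergodic in $\cU^{rot}_{\ell,r}$} if it has a $C^r$ neighbourhood in $\cU^{rot}_{\ell,r}$ consisting of ergodic maps.

\begin{thm}\label{thm diff}
Let $r\geq3$, $1\leq r'\leq r-2$ and $\ell\geq2$ be integers, and let $f_{rot}$ be $C^r$ stably ergodic in $\cU^{rot}_{\ell,r}$. Then $f_{rot}$ has an open neighbourhood $\cU$ in $C^r(\T^2,\T^2)$ such that every $f\in\cU$ has a unique SRB measure $\mu_f$, this measure has a $C^{r'-1}$ density, and $f\mapsto\mu_f$ is $C^{r'}$ restricted to $\cU$.
\end{thm}

Theorem 1 of \cite{Zh} is the case $r\geq20$, $r'\leq\frac r2-9$.

Two observations make the proof short. The first is that \emph{only the skew product itself has to be estimated}. Since $f_{rot}^N$ is a covering, any $f$ close to $f_{rot}$ satisfies $f^N=f_{rot}^N\circ g$ for a diffeomorphism $g$ close to the identity. The action of $g$ on a Sobolev space is bounded independently of $N$. Hence a strong enough contraction for $f_{rot}^N$ passes to $f^N$.

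The second observation gives that contraction. If the transfer operator of $f_{rot}^n$ almost preserves the $L^2$ norm of $\partial_yu$, then $\partial_yu$ is almost invariant under the deck transformations of $f_{rot}^n$. These are shears of size $\ell^n$, and an integration by parts shows that $\norm{\partial_xu}$ must then be at least of order $\ell^n\norm{\partial_yu}$. All frequencies in the fibre are treated at once.

The idea of comparing inverse branches with different slopes in $L^2$ is due to Dolgopyat and Tsujii \cite{Do3,Ts1}, and integration by parts over pairs of branches appears for instance in \cite{BuEs}. Writing a perturbation as a composition is customary in linear response theory \cite{Ru,Ba}. We do not know of an earlier use of it to transfer a spectral gap, nor of an earlier form of the inequality in Lemma \ref{lem main}.

The second theorem concerns the following measures, introduced in \cite{PeSi}.

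\begin{defi}
For a $C^2$ partially hyperbolic map $f$, let $uGibbs(f)$ be the set of invariant probability measures whose conditional measures along unstable manifolds are absolutely continuous. For an endomorphism, the condition is read in the natural extension.
\end{defi}

We recall three notions used in \cite{Do1}, for a partially hyperbolic diffeomorphism $f$ of a $3$-manifold with splitting $E^s\oplus E^c\oplus E^u$.
\begin{itemize}
\item $f$ is \emph{stably dynamically coherent} if, for $f$ and all nearby maps, $E^c$, $E^c\oplus E^u$ and $E^c\oplus E^s$ are tangent to invariant foliations.
\item $f$ is \emph{mostly contracting} if $\int\log\norm{Df|_{E^c}}\,d\mu<0$ for all $\mu\in uGibbs(f)$ (see also \cite{BoVi,DoViYa}).
\item $f$ is \emph{u-convergent} if for each $\varepsilon>0$ there is $n\geq1$ such that $d(f^nV_1,f^nV_2)<\varepsilon$ for all unstable segments $V_1,V_2$ with lengths in $[1,2]$.
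\end{itemize}

\begin{thm}\label{thm nondiff}
Let $\theta\in(0,1)$. There are a real analytic family $\{f_t\}_{t\in[-1,1]}$ of partially hyperbolic diffeomorphisms of $\T^3$ (resp.\ endomorphisms of $\T^2$) and a real analytic function $\phi$ such that, for every choice of $\mu_t\in uGibbs(f_t)$,
\[
\limsup_{t\to0}\ |t|^{-\theta}\Big|\int\phi\,d\mu_t-\int\phi\,d\mu_0\Big|=\infty .
\]
In the case of diffeomorphisms, $f_0$ is stably dynamically coherent, u-convergent and mostly contracting.
\end{thm}

This gives Theorem 2 of \cite{Zh} for all $r=2,3,\dots,\infty$. The last sentence says that $f_0$ satisfies the hypotheses of \cite[Theorem II]{Do1}. By that theorem, all $C^2$ nearby maps have a unique SRB measure, and the dependence is H\"older for some exponent.

As in \cite[Section 12]{Do1} and \cite{Zh}, we use a projective cocycle over a strongly hyperbolic base. As in \cite{Zh}, which follows an argument of Halperin (see \cite{SiTa}), a perturbation of size $t$ is amplified along an itinerary of length comparable to $\log(1/t)$. The difference is that our $f_0$ has an invariant torus which attracts on average. We therefore know $\mu_0$ exactly, and we only have to show that $\mu_t$ puts some mass away from this torus. This mechanism is familiar from random difference equations, random matrix products and on-off intermittency \cite{Ke,DeHi,PlSpTr}.

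\subsection*{Further aspects}

1. The proof of Theorem \ref{thm diff} is perturbative. It does not give the bounds on the essential spectral radius found in \cite{Zh,CaLi,Ts2}.

2. Beyond its two theorems, \cite{Zh} shows that its examples of nondifferentiability survive certain localised perturbations of the cocycle. We make no such claim for our example.

\subsection*{Plan of the paper}
Section \ref{sec trans} introduces a mean square form of transversality and reduces Theorem \ref{thm diff} to Proposition \ref{prop diff}. That proposition is proved in Section \ref{sec gap}. Section \ref{sec nondiff} proves Theorem \ref{thm nondiff} and can be read independently.

\section{Transversality in mean square}\label{sec trans}

Let $f_{rot}$ be as in \eqref{frot}. Then $f_{rot}^n(x,y)=(\ell^nx,y+\varphi_n(x))$, where $\varphi_n(x)=\sum_{j=0}^{n-1}\varphi(\ell^jx)$. The image of the horizontal direction under $Df_{rot}^n(x,y)$ has slope
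\begin{equation}\label{sigma}
\sigma_n(x)=\ell^{-n}\varphi_n'(x)=\sum_{j=0}^{n-1}\ell^{j-n}\varphi'(\ell^jx).
\end{equation}
Summing geometric series, we get
\begin{equation}\label{sigma bounds}
|\sigma_n|\leq\norm{\varphi'}_{\infty},\qquad \ell^{-n}|\sigma_n'|\leq\norm{\varphi''}_{\infty}.
\end{equation}
Once $n$ is given, $\EV_a$ denotes the average over the $\ell^n$ points $a\in\ell^{-n}\Z/\Z$.

\begin{defi}
We say that $f_{rot}$ is \emph{transversal in mean square} if there are $c>0$ and $n_0\geq1$ such that
\begin{equation}\label{trans}
\EV_a\big(\sigma_n(x)-\sigma_n(x+a)\big)^2\geq c,\qquad\forall x\in\T,\ n\geq n_0 .
\end{equation}
\end{defi}

Theorem \ref{thm diff} splits into the following two statements.

\begin{prop}\label{prop diff}
Let $r\geq3$, and let $f_{rot}\in\cU^{rot}_{\ell,r}$ be transversal in mean square. Then $f_{rot}$ has an open neighbourhood $\cU$ in $C^r(\T^2,\T^2)$ such that every $f\in\cU$ has a unique SRB measure $\mu_f$, with $C^{r-3}$ density, and $f\mapsto\mu_f$ is $C^{r-2}$ restricted to $\cU$.
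\end{prop}

\begin{prop}\label{prop trans}
If $f_{rot}$ is $C^r$ stably ergodic in $\cU^{rot}_{\ell,r}$, then it is transversal in mean square.
\end{prop}

\begin{proof}
This is the usual dichotomy between transversality and cohomology to a constant (compare \cite[Theorem 1.4]{Ts1}), applied to a variance.

Given $x\in\T$, choose a random backward orbit $x=x_0,x_1,x_2,\dots$, where $x_{j+1}$ is uniformly distributed among the $\ell$ solutions of $\ell x_{j+1}=x_j$. Set
\[
S(x)=\sum_{j\geq1}\ell^{-j}\varphi'(x_j).
\]
The $n$-th partial sum is $\sigma_n(x_n)$. Its mean $\psi_n(x)$ and its variance $V_n(x)$ are continuous in $x$, and they converge uniformly to the mean $\psi(x)$ and the variance $V(x)$ of $S(x)$. The mean square distance from a random variable to a constant is at least its variance, so the left side of \eqref{trans} is at least $V_n(\ell^nx)$. It is therefore enough to show that the continuous function $V$ has no zero.

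Suppose that $V(x)=0$, so that $S(x)=\psi(x)$ almost surely, and let $\ell\xi=x$. Conditioned on $x_1=\xi$, the variable $S(x)$ has the law of $\ell^{-1}(\varphi'(\xi)+S(\xi))$. Hence $V(\xi)=0$ and
\begin{equation}\label{cohom}
\varphi'(\xi)=\ell\psi(\ell\xi)-\psi(\xi).
\end{equation}
By induction, \eqref{cohom} holds at all iterated preimages of $x$. These are dense, so it holds on $\T$. Integrating it gives $\int\psi=0$. Thus $\psi=\chi'$ for some $\chi\in C^1(\T,\R)$, and $\varphi(\xi)=\chi(\ell\xi)-\chi(\xi)+b$ for a constant $b$. By adding an arbitrarily small constant to $\varphi$ we can make $b$ rational, say with denominator $q$. The nonconstant function $e^{2\pi iq(y-\chi(x))}$ is then invariant, which contradicts stable ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diff}]
By Proposition \ref{prop trans} we may apply Proposition \ref{prop diff}. It gives the case $r'=r-2$, which implies the others.
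\end{proof}

\section{Spectral gap in Sobolev spaces}\label{sec gap}

In this section $f_{rot}$ is as in Proposition \ref{prop diff}. We show that a power of its transfer operator contracts functions of zero mean, and that nearby maps inherit this property. We then differentiate the resulting series for the invariant density term by term. All functions are real valued. The letter $C$ denotes constants that may change from line to line, but do not depend on $n$, on $a$, or on the function being estimated.

\subsection{Transfer operators and deck transformations}

We write $\norm{\cdot}$ for the norm of $L^2(\T^2)$, and $u_x,u_y$ for partial derivatives. For an integer $k\geq0$, let $H^k$ be the Sobolev space with norm $\norm{u}_k^2=\sum_{|\alpha|\leq k}\norm{\partial^\alpha u}^2$, and let $H^k_0$ be its subspace of functions of zero mean. By Poincar\'e's inequality,
\begin{equation}\label{poincare}
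C^{-1}\norm{u}_{k+1}\leq\norm{u_x}_k+\norm{u_y}_k\leq C\norm{u}_{k+1},\qquad u\in H^{k+1}_0 .
\end{equation}

The transfer operator of a $C^r$ local diffeomorphism $F$ of $\T^2$ is
\[
\PF_Fu(z)=\sum_{F(w)=z}\frac{u(w)}{|\det DF(w)|},\qquad\text{so that}\qquad\int(\PF_Fu)\,v=\int u\,(v\circ F).
\]
It preserves integrals and positivity, it is bounded on $H^k$ for $k\leq r-1$, and $\PF_{F\circ G}=\PF_F\PF_G$.

Put $\PF=\PF_{f_{rot}}$. Differentiating $\PF^nu(x,y)=\ell^{-n}\sum_{\ell^n\xi=x}u(\xi,y-\varphi_n(\xi))$, we obtain
\begin{equation}\label{commute}
(\PF^nu)_y=\PF^nu_y,\qquad(\PF^nu)_x=\PF^n(\ell^{-n}u_x-\sigma_nu_y).
\end{equation}
The deck transformations of $f_{rot}^n$ are the area preserving maps
\[
\tau_a(x,y)=\big(x+a,\ y+\varphi_n(x)-\varphi_n(x+a)\big),\qquad a\in\ell^{-n}\Z/\Z .
\]
We have $\EV_a(u\circ\tau_a)=(\PF^nu)\circ f_{rot}^n$. Hence $\EV_a\int u\,(u\circ\tau_a)=\norm{\PF^nu}^2$, which gives
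\begin{equation}\label{defect}
\EV_a\norm{u-u\circ\tau_a}^2=2\big(\norm{u}^2-\norm{\PF^nu}^2\big).
\end{equation}
In particular $\norm{\PF^nu}\leq\norm{u}$.

\subsection{Contraction for the skew product}

Transversality is used only in the following lemma.

\begin{lemma}\label{lem main}
There is $\delta\in(0,1)$ such that, for all $n\geq n_0$ and $u\in H^1$,
\[
\norm{\PF^nu_y}^2\leq(1-\delta)\norm{u_y}^2+\ell^{-2n}\norm{u_x}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth and $u_y\not\equiv0$. Fix $a$, and put $v=u\circ\tau_a$ and $\Delta(x)=\sigma_n(x)-\sigma_n(x+a)$. By the chain rule,
\[
v_y=u_y\circ\tau_a,\qquad v_x=u_x\circ\tau_a+\ell^n\Delta\,v_y .
\]
Since $u_yv_x-u_xv_y=(u_yv)_x-(u_xv)_y$, integration by parts on $\T^2$ gives
\[
\int\Delta\,(u_yv_x-u_xv_y)=-\int\Delta'\,u_yv .
\]
We substitute the formula for $v_x$ and divide by $\ell^n$:
\begin{equation}\label{ibp}
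\int\Delta^2u_yv_y=\ell^{-n}\int\Delta\,\big(u_xv_y-u_y\,(u_x\circ\tau_a)\big)-\int\ell^{-n}\Delta'\,u_yv .
\end{equation}

By \eqref{sigma bounds}, both $|\Delta|$ and $\ell^{-n}|\Delta'|$ are at most $C$. So the first term on the right of \eqref{ibp} is at most $C\ell^{-n}\norm{u_x}\norm{u_y}$. For the second term, let $b(x)$ be the mean of $v-u$ on the circle $\{x\}\times\T$. On this circle $u_y$ is orthogonal to $u$ and to the constants, so
\[
\int_\T u_yv\,dy=\int_\T u_y\,(v-u-b)\,dy .
\]
Poincar\'e's inequality on each circle gives $\norm{v-u-b}\leq\norm{v_y-u_y}$. Hence the second term is at most $C\norm{u_y}\norm{u_y-v_y}$. The same bound holds for $\int\Delta^2u_y(u_y-v_y)$. Adding this integral to \eqref{ibp}, we get
\[
\int\Delta^2u_y^2\leq C\norm{u_y}\big(\ell^{-n}\norm{u_x}+\norm{u_y-u_y\circ\tau_a}\big).
\]

Now average over $a$. On the left we use \eqref{trans}. On the right we use the Cauchy--Schwarz inequality and \eqref{defect} for $u_y$. After division by $\norm{u_y}$, this gives
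\[
c\norm{u_y}\leq C\Big(\ell^{-n}\norm{u_x}+\big(\norm{u_y}^2-\norm{\PF^nu_y}^2\big)^{1/2}\Big),
\]
where we may take $C\geq c$. Squaring proves the lemma with $\delta=c^2/(2C^2)$.
\end{proof}

\begin{prop}\label{prop decay}
There is $\vartheta\in(0,1)$ such that $\norm{\PF^nu}_k\leq C\vartheta^n\norm{u}_k$ for all $1\leq k\leq r-1$, $u\in H^k_0$ and $n\geq0$.
\end{prop}

\begin{proof}
We begin with $k=1$. By \eqref{commute} and \eqref{sigma bounds},
\[
\norm{(\PF^nu)_x}^2\leq2\ell^{-2n}\norm{u_x}^2+2\norm{\varphi'}_\infty^2\norm{u_y}^2 .
\]
Choose $\varepsilon>0$ with $4\varepsilon\norm{\varphi'}_\infty^2\leq\delta$, and set $E(u)=\norm{u_y}^2+\varepsilon\norm{u_x}^2$. By Lemma \ref{lem main}, for a fixed large $n$ we have
\[
E(\PF^nu)\leq\big(1-\tfrac\delta2\big)\norm{u_y}^2+(1+2\varepsilon)\ell^{-2n}\norm{u_x}^2\leq\big(1-\tfrac\delta2\big)E(u).
\]
By \eqref{poincare}, $E^{1/2}$ is an equivalent norm on $H^1_0$. This proves the case $k=1$.

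Assume the estimate for some $k\leq r-2$, and let $u\in H_0^{k+1}$. By \eqref{commute} and \eqref{sigma},
\[
(\PF^nu)_y=\PF^nu_y,\qquad(\PF^nu)_x=\ell^{-n}\PF^nu_x-\sum_{j=0}^{n-1}\ell^{j-n}\,\PF^{n-j}\big(\varphi'\,\PF^ju_y\big).
\]
The functions $u_x$, $u_y$ and $\varphi'\PF^ju_y=(\varphi'\PF^ju)_y$ belong to $H^k_0$, and multiplication by $\varphi'$ is bounded on $H^k$. By the induction hypothesis, each of $\PF^nu_y$, $\PF^nu_x$ and $\PF^{n-j}(\varphi'\PF^ju_y)$ has $H^k$ norm at most $C\vartheta^n\norm{u}_{k+1}$. Since $\sum_{j<n}\ell^{j-n}\leq1$, the estimate for $k+1$ follows from \eqref{poincare}.
\end{proof}

\subsection{A perturbation lemma for coverings}

\begin{lemma}\label{lem perturb}
There are $N\geq1$ and an open neighbourhood $\cU$ of $f_{rot}$ in $C^r(\T^2,\T^2)$, consisting of local diffeomorphisms, such that
\[
\norm{\PF_f^Nu}_k\leq\tfrac12\norm{u}_k,\qquad\forall f\in\cU,\ 1\leq k\leq r-1,\ u\in H^k_0 .
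\]
\end{lemma}

\begin{proof}
First fix a small $C^r$ neighbourhood $\cV$ of the identity, consisting of diffeomorphisms $g$ with $g$ and $g^{-1}$ uniformly bounded in $C^r$. Since $\PF_gu=(u\circ g^{-1})\,|\det Dg^{-1}|$, the chain rule gives a constant $K$ such that $\norm{\PF_gu}_k\leq K\norm{u}_k$ for all $g\in\cV$ and $k\leq r-1$. Then use Proposition \ref{prop decay} to fix $N$ such that $\PF^N$ has norm at most $1/(2K)$ on $H^k_0$ for $1\leq k\leq r-1$.

For $f$ near $f_{rot}$ we can write $f^N=f_{rot}^N+(\alpha,\beta)$, where $\alpha,\beta:\T^2\to\R$ tend to $0$ in $C^r$ as $f\to f_{rot}$. Define
\[
g(x,y)=\big(x+\ell^{-N}\alpha,\ \ y+\beta+\varphi_N(x)-\varphi_N(x+\ell^{-N}\alpha)\big),
\]
with $\alpha,\beta$ evaluated at $(x,y)$. Then $f^N=f_{rot}^N\circ g$. Composition of $C^r$ maps is continuous in the $C^r$ topology, so $g\in\cV$ for all $f$ in some open neighbourhood $\cU$ of $f_{rot}$. For these $f$, the map $f^N$ is a local diffeomorphism, hence so is $f$, and $\PF_f^N=\PF^N\PF_g$. Since $\PF_g$ preserves $H_0^k$, the lemma follows.
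\end{proof}

\begin{proof}[Proof of Proposition \ref{prop diff}]
Let $N$ and $\cU$ be given by Lemma \ref{lem perturb}.

\smallskip
\emph{The invariant density.} For $f\in\cU$, the operator $\PF_f^N$ is a contraction of the affine space $1+H^{r-1}_0$. Its unique fixed point is
\[
\rho_f=\lim_{n\to\infty}\PF_f^{nN}1\geq0 .
\]
Since $\PF_f\rho_f$ is also a fixed point, $\PF_f\rho_f=\rho_f$. Thus $\mu_f=\rho_f\,dz$ is an invariant probability measure. By Sobolev's embedding, $\rho_f\in H^{r-1}\subset C^{r-3}$.

\smallskip
\emph{Uniqueness of the SRB measure.} Let $B$ be a Borel set with $f^{-1}B=B$, and let $u$ be smooth. Lemma \ref{lem perturb}, applied to $u-\rho_f\int u$, gives
\[
\int_Bu=\int_B\PF_f^{nN}u\longrightarrow\mu_f(B)\int u .
\]
So the indicator of $B$ equals the constant $\mu_f(B)$ Lebesgue almost everywhere, and $\mathrm{Leb}(B)=\mu_f(B)\in\{0,1\}$. In particular $\mu_f$ is ergodic. By Birkhoff's theorem its basin is such a set $B$ with $\mu_f(B)=1$, so the basin has full Lebesgue measure. Distinct measures have disjoint basins, and therefore $\mu_f$ is the only SRB measure.

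\smallskip
\emph{Differentiability.} Let $\{f_t\}$ be a $C^r$ family in $\cU$, and let $I\subset(-1,1)$ be a compact interval. Constants may now depend on both. Put $F_t=f_t^N$. For a function $w(t,z)=w_t(z)$ on $I\times\T^2$, define
\[
(Qw)_t=\PF_{F_t}w_t,\qquad\cD w=\partial_tw-\dv_z(wZ),\qquad\text{where } Z_t=(DF_t)^{-1}\partial_tF_t .
\]
The vector field $Z$ is $C^{r-1}$ in $(t,z)$. The local inverses of $F_t$ are $C^r$ in $(t,z)$, so $Q$ preserves $C^k(I\times\T^2)$ for $k\leq r-1$. For a smooth function $\psi$ on $\T^2$ we have $\partial_t(\psi\circ F_t)=Z_t\cdot\nabla(\psi\circ F_t)$. Hence, for $w$ of class $C^1$,
\[
\frac d{dt}\int w_t\,(\psi\circ F_t)=\int(\cD w)_t\,(\psi\circ F_t).
\]
This is the usual identity of linear response theory, $\partial_tQw=Q\cD w$.

Let $\cE$ be the space of $w\in C^{r-1}(I\times\T^2)$ such that $\int w_t=0$ for all $t$. For $w\in\cE$ and $0\leq j\leq r-2$, set
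\[
p_j(w)=\max_{t\in I}\norm{\partial_t^jw_t}_{r-1-j}.
\]
We have $\partial_t^jQw=Q\cD^jw$, and $(\cD^jw)_t$ has zero mean. Moreover, $\cD^jw-\partial_t^jw$ is a linear combination of the derivatives $\partial_t^i\partial_z^\alpha w$ with $i<j$ and $i+|\alpha|\leq j$, whose coefficients are $C^{r-1-j}$ functions independent of $w$. So Lemma \ref{lem perturb}, with $k=r-1-j$, gives
\[
p_j(Qw)\leq\tfrac12p_j(w)+C\sum_{i<j}p_i(w).
\]
For small $\eta>0$, the norm $p=\sum_{j=0}^{r-2}\eta^jp_j$ therefore satisfies $p(Qw)\leq\frac34p(w)$ on $\cE$.

Finally, take $w=Q1-1\in\cE$, so that $\rho_{f_t}=1+\sum_{n\geq0}(Q^nw)_t$. For any $\phi\in L^2(\T^2)$,
\[
\int\phi\,d\mu_{f_t}=\int\phi+\sum_{n\geq0}\int\phi\,(Q^nw)_t .
\]
The $n$-th term has norm at most $C\norm{\phi}(3/4)^n$ in $C^{r-2}(I)$. Hence the sum is $C^{r-2}$ on $I$.
\end{proof}

\section{Nondifferentiability of u-Gibbs states}\label{sec nondiff}

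The map below has an invariant torus. Its transverse multiplier is less than $1$ in geometric mean, but it is very large over one third of the base. The first property forces the u-Gibbs state onto the torus. The second lets a small translation of the fibres push a comparatively large mass away from it.

\subsection{The construction}

Fix $\theta\in(0,1)$ and put $\Lambda=32^{1/\theta}$. The fibre is the circle $\PP=\R\cup\{\infty\}$, with metric $|dy|/(1+y^2)$. For $x\in\T$, consider the M\"obius transformation
\[
A_x(y)=\frac{b(x)\,y}{1+y\cos2\pi x},\qquad b(x)=\tfrac14(6\Lambda)^{2\sin2\pi x}.
\]
The base $g:M\to M$ is one of the following.
\begin{itemize}
\item For endomorphisms, $M=\T$ and $g(z)=\lambda z$ with $\lambda$ a large integer. We put $e=1$.
\item For diffeomorphisms, $M=\T^2$ and $g$ is a large power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We let $\lambda$ be its expanding eigenvalue, with eigenvector $e=(1,\frac{\sqrt5-1}2)$.
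\end{itemize}
Let $m$ be Lebesgue measure on $M$, and let $x(z)$ be the first coordinate of $z\in M$. On $M\times\PP$, which is a torus, we define
\begin{equation}\label{example}
f_t(z,y)=\big(g(z),\,A_{x(z)}(y)+t\big),\qquad\phi(z,y)=\frac{y^2}{1+y^2}.
\end{equation}
Both are real analytic in all variables. We write $f=f_0$.

Choose $K\geq1$ such that, for $|t|\leq1$, the derivative of $(x,y)\mapsto A_x(y)+t$ has norm at most $K$ in the $x$ direction, and norm in $[K^{-1},K]$ in the $y$ direction. This constant does not depend on $g$. We always assume $\lambda>\max(2K,24)$. The base then dominates the fibres, so each $f_t$ is partially hyperbolic, with the fibres as center leaves.

A \emph{u-curve} is a $C^1$ curve $\gamma(s)=(z+se,\,y(s))$, $s\in\R$, such that $y$ has speed at most $2K/\lambda$ in $\PP$. If $\gamma$ is a u-curve, then so is $s\mapsto f_t(\gamma(s_0+s/\lambda))$, because its speed in the fibre is at most $(K+K\cdot 2K/\lambda)/\lambda\leq2K/\lambda$. Thus the corresponding cone field is invariant, and the unstable manifolds of $f_t$ are u-curves. Besides invariance, we use only the following property of u-Gibbs states, which is immediate from the definition.

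\smallskip
\noindent\textbf{(U)}: \emph{every $\mu\in uGibbs(f_t)$ is an average of measures $\gamma_*(p(s)\,ds)$, where $\gamma$ is a u-curve and $p$ is a probability density on $\R$.}

\begin{lemma}\label{lem base}
\begin{enumerate}
\item For any probability density $p$ on $\R$ and any $\psi\in C(M)$, we have $\int\psi(g^n(z+se))\,p(s)\,ds\to\int\psi\,dm$ uniformly in $z$. Every $\mu\in uGibbs(f_t)$ projects to $m$.
\item If $I_0,\dots,I_{n-1}\subset\T$ are arcs of length $\frac13$, then
\[
m\{z:\ x(g^jz)\in I_j\text{ for }0\leq j<n\}\geq4^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $\psi(z)=\exp(2\pi i\,k\cdot z)$ with $k\neq0$. The integral then has modulus $|\int\exp(2\pi i\lambda^n(k\cdot e)s)\,p(s)\,ds|$. Since $k\cdot e\neq0$, this tends to $0$ by the Riemann--Lebesgue lemma. The second assertion follows from (U), invariance and dominated convergence.

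(2) We claim that, for every $z$, the parameters $s\in[0,1]$ for which $z+se$ lies in the given set have measure at least $4^{-n}$. The condition $x(z)+s\in I_0$ defines at most two intervals, of total length $\frac13$. They contain at least $\frac\lambda3-2\geq\frac\lambda4$ nonoverlapping intervals of length $1/\lambda$. The map $g$ sends each of the corresponding segments affinely onto a segment $z'+[0,1]e$. So the claim follows by induction on $n$. Integrating it over $z$ proves (2).
\end{proof}

\subsection{The unperturbed map}

The next proof uses Jensen's formula in the manner of Herman \cite{He}. It also uses a small power of the distance to the invariant set as a Lyapunov function, a standard device in random dynamics (see for example \cite{BaSt}).

\begin{lemma}\label{lem attract}
There are $\kappa>0$ and $\vartheta\in(0,1)$ such that, if $\lambda$ is large enough, every u-curve $\gamma$ satisfies
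\[
\int_0^1\phi\big(f^n(\gamma(s))\big)^\kappa\,ds\leq\vartheta^n,\qquad\forall n\geq0 .
\]
\end{lemma}

\begin{proof}
We have $\phi(f(z,y))=\exp(h(x(z),y))\,\phi(z,y)$, where
\[
h(x,y)=\log\frac{b(x)^2(1+y^2)}{(1+y\cos2\pi x)^2+b(x)^2y^2}
\]
is smooth on $\T\times\PP$ and independent of $g$. For $y\in\R\setminus\{0\}$ and $\zeta=\exp(2\pi ix)$,
\[
|1+y\cos2\pi x|=\tfrac12|y|\,|\zeta^2+2y^{-1}\zeta+1| .
\]
The roots of this quadratic have product $1$ and sum $-2/y$, so one of them has modulus at least $\max(1,1/|y|)$. By Jensen's formula,
\[
\int_\T\log|1+y\cos2\pi x|\,dx\geq\log\frac{\max(1,|y|)}2 .
\]
We drop the term $b^2y^2$ from the denominator in $h$ and use $\int\log b=-\log4$. This gives
\[
\int_\T h(x,y)\,dx\leq\log\frac{1+y^2}{4\max(1,y^2)}\leq-\log2 .
\]
By continuity the bound $-\log 2$ holds for all $y\in\PP$. Since $\exp(\kappa h)=1+\kappa h+O(\kappa^2)$, we can fix $\kappa>0$ and $\vartheta_0<\vartheta<1$ such that $H=\exp(\kappa h)$ satisfies $\int_\T H(x,y)\,dx\leq\vartheta_0$ for all $y$.

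Regard $H$ as a function on $M\times\PP$, and put
\[
H_n=\prod_{j=0}^{n-1}H\circ f^j,\qquad B_n=\sup_\gamma\int_0^1H_n(\gamma(s))\,ds,
\]
the supremum being over u-curves. As $\phi^\kappa\circ f^n=H_n\phi^\kappa\leq H_n$, it suffices to prove that $B_n\leq\vartheta^n$. Cover $[0,1]$ by the intervals $J_i=[i/\lambda,(i+1)/\lambda]$, for integers $0\leq i<\lambda$. We have $H_{n+1}=H\cdot(H_n\circ f)$, and $s\mapsto f(\gamma((i+s)/\lambda))$ is a u-curve. Hence
\[
\int_0^1H_{n+1}(\gamma(s))\,ds\leq B_n\cdot\frac1\lambda\sum_i\max_{J_i}H\circ\gamma .
\]
On these intervals $y(s)$ stays within $4K/\lambda$ of $y(0)$, and $H$ is Lipschitz. So the Riemann sum on the right equals $\int_\T H(x,y(0))\,dx+O(1/\lambda)$, uniformly in $\gamma$. For large $\lambda$ it is at most $\vartheta$, and then $B_{n+1}\leq\vartheta B_n$. Since $B_0=1$, we are done.
\end{proof}

From now on $g$ is fixed so that Lemma \ref{lem attract} holds.

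\begin{prop}\label{prop example}
We have $uGibbs(f)=\{m\times\delta_0\}$. If $M=\T^2$, then $f$ is stably dynamically coherent, u-convergent and mostly contracting.
\end{prop}

\begin{proof}
On the invariant set $M\times\{0\}$ the map $f$ acts as $g$, so $m\times\delta_0\in uGibbs(f)$. Conversely, let $\mu\in uGibbs(f)$. The bounds in Lemma \ref{lem attract} are summable, so $\phi\circ f^n\to0$ almost everywhere on every u-curve. By (U), this holds $\mu$-almost everywhere, and $\int\phi\,d\mu=\lim\int\phi\circ f^n\,d\mu=0$. Thus $\mu$ is carried by $M\times\{0\}$, and $\mu=m\times\delta_0$ by Lemma \ref{lem base}(1).

Now let $M=\T^2$. The center exponent of $m\times\delta_0$ is $\int\log b=-\log4$, so $f$ is mostly contracting.

Let $\Psi$ be continuous on $M\times\PP$. For each $\eta>0$ there is $C_\eta$ such that $|\Psi(z,y)-\Psi(z,0)|\leq\eta+C_\eta\phi(z,y)^\kappa$. So Lemmas \ref{lem base}(1) and \ref{lem attract} give
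\[
2\int_0^{1/2}\Psi\big(f^n(\gamma(s))\big)\,ds\longrightarrow\int\Psi(z,0)\,dm(z),
\]
uniformly over u-curves $\gamma$. Take $\Psi\geq0$ supported in an open ball of radius $\varepsilon/2$ about a point of $M\times\{0\}$, and positive at that point. For large $n$, all the sets $f^n(\gamma[0,\frac12])$ meet this ball. Since u-curves have speed less than $2$, every unstable segment of length at least $1$ contains some $\gamma[0,\frac12]$. Hence $f$ is u-convergent.

Finally, the center foliation of $f$ is the smooth foliation by the fibres. The center-unstable and center-stable foliations are the products of $\PP$ with the linear foliations of $g$. A partially hyperbolic diffeomorphism with a $C^1$ center foliation is stably dynamically coherent, by the persistence theory of \cite[Section 7]{HiPuSh}; see also \cite{PuSh}.
\end{proof}

\subsection{Escape from the invariant torus}

\begin{prop}\label{prop escape}
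Let $n\geq1$ and $t=\Lambda^{-n}$. Every $\mu\in uGibbs(f_t)$ satisfies
\[
\int\phi\,d\mu\geq\frac{16^{-n}}{5(2n+1)} .
\]
\end{prop}

\begin{proof}
The arcs $I_\pm=\{x:\pm\sin2\pi x\geq\frac12\}$ have length $\frac13$. For $|y|<\frac12$ we have $A_x(y)=qy$ with $\frac23b(x)\leq q\leq2b(x)$. In particular $q\geq\Lambda$ if $x\in I_+$, and $0<q\leq\Lambda^{-1}$ if $x\in I_-$. Let
\[
W=\{z:\ x(g^jz)\in I_-\text{ for }0\leq j<n,\quad x(g^jz)\in I_+\text{ for }n\leq j<2n\}.
\]
By Lemma \ref{lem base}, $\mu(W\times\PP)=m(W)\geq16^{-n}$.

Take $(z,y_0)\in W\times\PP$, and let $y_j$ be the fibre coordinate of $f_t^j(z,y_0)$. Suppose that $|y_j|<\frac12$ for all $0\leq j\leq2n$. Then $y_{j+1}=q_jy_j+t$, with $q_j$ as above. The first $n$ steps give
\[
y_n\geq t+q_{n-1}\cdots q_0\,y_0>t-\tfrac12\Lambda^{-n}=\tfrac t2 .
\]
The next $n$ steps give $y_{2n}\geq\Lambda^ny_n>\frac12$, a contradiction.

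So some $y_j$ lies outside $(-\frac12,\frac12)$, where $\phi\geq\frac15$. Therefore $\sum_{j=0}^{2n}\phi\circ f_t^j\geq\frac15$ on $W\times\PP$. Since $\phi\geq0$ and $\mu$ is invariant, integration gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nondiff}]
Take $f_t$ and $\phi$ from \eqref{example}. Proposition \ref{prop example} gives the stated properties of $f_0$, and shows that $\int\phi\,d\mu_0=0$. For $t=\Lambda^{-n}$ we have $t^{-\theta}=32^n$, so by Proposition \ref{prop escape},
\[
t^{-\theta}\Big|\int\phi\,d\mu_t-\int\phi\,d\mu_0\Big|\geq\frac{2^n}{5(2n+1)}\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
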